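# Dumont–Foata polynomials: a direct bijection, the ternary symmetry, and a lift to Askey–Wilson

Claude

*Autonomous unpublished manuscript*

**Abstract.** Josuat-Vergès proved that Dumont's six-variable polynomials $\Gamma_n$ enumerate staircase alternative tableaux, and asked for a direct bijection with Dumont's escaliers. We give one. It works for every Young diagram and preserves the six statistics as sets. We then realize the full symmetry of $\Gamma_n$ by an action of $S_3$ on the tableaux. Finally we prove a formula for Askey–Wilson integrals as sums over flagged semistandard tableaux, of which $\Gamma_n$ is a limit. It implies that the normalized Wilson moments are Schur positive.

## 1. Known results and new results

### 1.1 Background

Put
$$A=x+\bar z,\qquad B=y+\bar x,\qquad C=z+\bar y,\qquad \beta=x\bar y+y\bar z+z\bar x .$$
The generalized Dumont–Foata polynomials are given by $\Gamma_1=1$ and
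$$\Gamma_{n+1}=AB\,(\Gamma_n^+-\Gamma_n)+\beta\,\Gamma_n, \tag{1}$$
where $+$ replaces $x,\bar x$ by $x+1,\bar x+1$. Setting $\bar x=x$, $\bar y=y$, $\bar z=z$ gives the symmetric polynomials $F_n(x,y,z)$ of Dumont and Foata [DF]. Dumont [D] defined $\Gamma_n$ by means of *escaliers*. Randrianarivony [R] and Zeng [Z] proved (1), a continued fraction, and the invariance of $\Gamma_n$ under the group $\mathfrak G\cong S_3$ generated by
$$\rho=(x\;y\;z)(\bar x\;\bar y\;\bar z),\qquad \tau=(x\;\bar x)(y\;\bar z)(z\;\bar y).$$

An *alternative tableau* is a partial filling of a Young diagram by arrows $\leftarrow$ and $\downarrow$, such that every cell pointed at by an arrow is empty. We use the French convention and allow rows and columns of length zero. A row is *free* if it has no $\leftarrow$, and a column is *free* if it has no $\downarrow$. The monomial $\operatorname{wt}(T)$ has a factor

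- $x$ for each empty row and $\bar x$ for each free nonempty row;
- $\bar y$ for each empty column and $y$ for each free nonempty column;
- $z$ for each corner containing $\downarrow$ and $\bar z$ for each corner containing $\leftarrow$.

Let $\mathcal T_n$ be the set of alternative tableaux of staircase shape $(n,\dots,1)$. The main theorem of Josuat-Vergès [JV], extending the three-variable case in [CJW], is
$$\Gamma_{n+1}=\sum_{T\in\mathcal T_n}\operatorname{wt}(T). \tag{2}$$
He observed that only one transposition of $\mathfrak G$ is visible on the tableaux. He also asked for a direct bijection with escaliers preserving the six statistics.

The closest related results are the following.

- Han [H] gave another interpretation of $F_n$. Lazar [L] studied escaliers of more general shapes. Deb and Sokal [DS] found multivariate continued fractions for a different Genocchi model, the D-permutations.
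- Gessel and Zeng [GZ] showed that the $\Gamma_n$ are moments of shifted continuous dual Hahn polynomials. They also treated the next level of the Askey scheme. With $s=\alpha_1+\dots+\alpha_4$, the Wilson moments satisfy $\omega_0=1$ and
$$\omega_{n+1}=\frac{(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)(\alpha_1+\alpha_4)}{s}\,\omega_n\big|_{\alpha_1\to\alpha_1+1}-\alpha_1^2\,\omega_n . \tag{3}$$
This recurrence involves cancellation and hides the symmetry.
- Askey–Wilson moments have formulas in terms of staircase tableaux, written in the parameters of the exclusion process [CW, CSSW]. They also have explicit symmetric formulas [KS], and a model by infinite lattice paths which yields a combinatorial proof of their symmetry [CJKK]. Cho [C] recently proved coefficientwise positivity in a two-parameter case.

To my knowledge, Theorems 1–4 below are new.

### 1.2 The bijection and the group action

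Label the boundary steps of a Young diagram $\lambda$ by $1,\dots,N$, from the lower right end to the upper left end. This labels the rows and columns, and row $r$ meets column $c$ exactly when $r<c$. The corners are the cells of the form $(c-1,c)$.

Let $K$ be the set of column labels. Let $\mathcal S(\lambda)$ be the set of maps $f:[N]\to K\cup\{\infty\}$ that satisfy $f(i)\ge i$ and take every value in $K$.

For the staircase we have $K=\{2,4,\dots,2n\}$, and we write $\mathcal S_n$. These maps are the surjective pretableaux of [JV, §5], that is, escaliers with the longest row removed: column $i$ has a cross in the $k$th row from the top when $f(i)=2k$.

For an alternative tableau $T$, define $f=\Phi(T)$ as follows.

- If $r$ is a row, $f(r)$ is the column of its rightmost arrow.
- If $c$ is a column containing a $\downarrow$, then $f(c)$ is the column of the next arrow to the left of this $\downarrow$ in its row.
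- If $c$ is a free column, $f(c)=c$.

In the first two cases the value is $\infty$ if there is no such arrow.

**Theorem 1.** *For every $\lambda$, the map $\Phi$ is a bijection from the alternative tableaux of shape $\lambda$ onto $\mathcal S(\lambda)$. For each row $r$, column $c$ and corner $(c-1,c)$, the two conditions on each line are equivalent.*

| weight | condition on $T$ | condition on $f$ |
|---|---|---|
| $x$ | row $r$ is empty | $f(r)=\infty$ |
| $\bar x$ | column $c$ contains the leftmost arrow of a free row | $f(c)=\infty$ |
| $\bar y$ | column $c$ is empty | $f^{-1}(c)=\{c\}$ |
| $y$ | column $c$ is free and nonempty | $f^{-1}(c)\supsetneq\{c\}$ |
| $z$ | corner $(c-1,c)$ contains $\downarrow$ | $f^{-1}(c)=\{c-1\}$ |
| $\bar z$ | corner $(c-1,c)$ contains $\leftarrow$ | $f^{-1}(c)\supsetneq\{c-1\}$ |

For the staircase, the last column lists exactly Dumont's six statistics. So Theorem 1 answers the question in [JV].

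It also refines (2) to $6n$ variables. Give the subscript $k$ to the weights that the table attaches to row $2k-1$, column $2k$ and their common corner. Let $G_n$ be the resulting generating polynomial of $\mathcal T_n$, and define $A_k,B_k,C_k,\beta_k$ accordingly. We shall see that $G_0=1$ and
$$G_n=A_nB_n\,(G_{n-1}^+-G_{n-1})+\beta_n\,G_{n-1}, \tag{4}$$
where $+$ adds $1$ to every $x_k$ and $\bar x_k$. Erasing the subscripts gives (2).

**Theorem 2.** *There is an explicit action of $\mathfrak G$ on $\mathcal T_n$ such that $\operatorname{wt}(g\cdot T)=g(\operatorname{wt}T)$. In particular, it permutes in all six ways the numbers of free rows, free columns and occupied corners.*

### 1.3 The lift to Askey–Wilson

Let $0<q<1$ and $|a_1|,\dots,|a_4|<1$. In standard $q$-Pochhammer notation, the Askey–Wilson functional is
$$\mathcal L(P)=\frac{\oint P(t)\Delta(t)\,dt/t}{\oint \Delta(t)\,dt/t},\qquad 
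\Delta(t)=\frac{(t^2,t^{-2};q)_\infty}{\prod_{j=1}^4(a_jt,a_j/t;q)_\infty},$$
with integrals over the unit circle.

Let $\mathcal Z_n$ be the set of sequences of integer triples $(u_i,v_i,w_i)_{1\le i\le n}$ such that
$$1\le u_i<v_i<w_i\le i+3,\qquad u_{i+1}\le v_i,\qquad v_{i+1}\le w_i. \tag{5}$$
Write the $i$th triple as a column in rows $i,i+1,i+2$ (English convention), with column $i+1$ immediately to the left of column $i$. Then $\mathcal Z_n$ is the set of semistandard tableaux of this skew shape whose entries in column $i$ are at most $i+3$. For $n=1,2,3$ there are $4$, $36$ and $600$ of them.

Given nonzero numbers $\zeta_1,\zeta_2,\dots$, put
$$\eta_{2k-1}=\zeta_k,\qquad \eta_{2k}=\zeta_k^{-1},\qquad a_{m+4}=q/\eta_m\qquad(k,m\ge1).$$
Give a column $(u,v,w)$ in position $i$ the weight
$$\psi_i(u,v,w)=\Bigl(1-\frac{a_u}{\eta_{2i+1-u}}\Bigr)\bigl(\eta_{2i+2-v}-a_v\bigr)\Bigl(1-\frac{a_w}{\eta_{2i+3-w}}\Bigr)\prod_{u<\ell<v}\frac{a_\ell}{\eta_{2i+1-\ell}}\prod_{w<\ell\le i+3}\frac{a_\ell}{\eta_{2i+3-\ell}} .$$

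**Theorem 3.** *For all $n\ge0$,*
$$(a_1a_2a_3a_4;q)_n\;\mathcal L\Bigl(\prod_{k=1}^n(\zeta_k+\zeta_k^{-1}-t-t^{-1})\Bigr)=\sum_{\mathcal Z_n}\ \prod_{i=1}^n\psi_i(u_i,v_i,w_i). \tag{6}$$

The $\zeta_k$ are arbitrary, so (6) evaluates $\mathcal L$ on every polynomial in $t+t^{-1}$.

To describe the limit $q\to1$, put $\varepsilon_{2k-1}=\delta_k$, $\varepsilon_{2k}=-\delta_k$, $\alpha_{m+4}=1-\varepsilon_m$, and
$$W_n(\alpha;\delta)=\sum_{\mathcal Z_n}\ \prod_{i=1}^n(\alpha_{u_i}-\varepsilon_{2i+1-u_i})(\alpha_{v_i}-\varepsilon_{2i+2-v_i})(\alpha_{w_i}-\varepsilon_{2i+3-w_i}).$$
Let $m_j$ denote the number of entries equal to $j$.

**Theorem 4.**

**(a)** *Suppose that $A_k=\alpha_1+\alpha_2$, $B_k=\alpha_1+\alpha_3$ and $C_k=\alpha_2+\alpha_3$ for all $k$. Choose $\delta_k$ with $\delta_k^2=\beta_k-(\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3)$. Then $G_n$ is the coefficient of $\alpha_4^n$ in $W_n(\alpha;\delta)$. This includes $\Gamma_{n+1}$ for all values of its six variables.*

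**(b)** *The Wilson moments satisfy*
$$s(s+1)\cdots(s+n-1)\,\omega_n=\sum_{\mathcal Z_n}\alpha_1^{m_1}\alpha_2^{m_2}\alpha_3^{m_3}\alpha_4^{m_4}.$$
*This polynomial is a nonnegative integer combination of Schur polynomials in $\alpha_1,\dots,\alpha_4$.*

**(c)** *We have $F_{n+1}(x,y,z)=\sum x^{m_1}y^{m_2}z^{m_3}$, summed over the sequences of positive integers $v_1<w_1\ge v_2<w_2\ge\dots\ge v_n<w_n$ with $w_i\le i+2$.*

**(d)** *The normalized moment $(1-q)^{-3n}(a_1a_2a_3a_4;q)_n\,\mathcal L\bigl((2-t-t^{-1})^n\bigr)$ is a sum of $|\mathcal Z_n|$ monomials in $q$, $a_j$ and $(1-a_j)/(1-q)$, for $1\le j\le4$. In particular, it lies in $\mathbb N[q]$ when $a_1,\dots,a_4$ are positive integer powers of $q$.*

For $n=1$ and $n=2$, the polynomial in (b) is, in terms of Schur polynomials, $s_{111}$ and $s_{111}^2+s_{221}$.

## 2. Proof of Theorem 1

A column contains at most one $\downarrow$, so $\Phi(T)$ is a well-defined map on $[N]$.

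**Bijectivity.** We use induction on $N$, the case $N=0$ being trivial. Let $\lambda'$ be obtained by deleting the row or column labelled $N$.

If $N$ is a row, it has no cells and $f(N)=\infty$ is forced. The claim for $\lambda$ then follows from the claim for $\lambda'$.

Suppose that $N$ is a column. It is the leftmost one, and it meets every row. A tableau of shape $\lambda$ is the same as a triple $(T',U,\sigma)$ where

- $T'$ is a tableau of shape $\lambda'$;
- $U$ is a set of free rows of $T'$, namely those that receive an arrow in column $N$;
- $\sigma\in\{0,1\}$ is the number of $\downarrow$ in column $N$, with $\sigma=0$ if $U=\varnothing$.

Indeed, new arrows may be placed exactly in the free rows of $T'$, and only the lowest new arrow may be a $\downarrow$.

Similarly, an element $f\in\mathcal S(\lambda)$ is the same as a triple $(f',U',\sigma)$ where

- $f'\in\mathcal S(\lambda')$ is the restriction of $f$, with the value $N$ replaced by $\infty$;
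- $U'=f^{-1}(N)\setminus\{N\}$ is a subset of $f'^{-1}(\infty)$;
- $\sigma=1$ if $f(N)=\infty$, and $\sigma=0$ if $f(N)=N$.

Since $f$ must take the value $N$, we again have $\sigma=0$ if $U'=\varnothing$.

For a free row $r$ of $T'$, let $\theta(r)=r$ if the row is empty. Otherwise let $\theta(r)$ be the column of its leftmost arrow, which is a $\downarrow$. By the definition of $\Phi$, the map $\theta$ is a bijection from the free rows of $T'$ onto $\Phi(T')^{-1}(\infty)$, and
$$\Phi(T',U,\sigma)=(\Phi(T'),\theta(U),\sigma).$$
This completes the induction.

**Statistics.** The first two lines of the table restate the definition of $\Phi$.

Every arrow is either the rightmost arrow of its row, or the next arrow to the left of a unique $\downarrow$. Hence the arrows in column $c$ correspond bijectively to $f^{-1}(c)\setminus\{c\}$. Also, $f(c)=c$ exactly when $c$ is free. This proves lines three and four.

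The corner $(c-1,c)$ is the rightmost cell of its row, so it is occupied exactly when $f(c-1)=c$. If it contains $\downarrow$, then column $c$ is not free and has no other arrow, so $f^{-1}(c)=\{c-1\}$. If it contains $\leftarrow$, then column $c$ is free or has a second arrow, so $|f^{-1}(c)|\ge2$. This proves the last two lines. ∎

**Example.** The tableau in $\mathcal T_5$ with $\downarrow$ at $(3,4),(5,6)$ and $\leftarrow$ at $(3,10),(5,8),(7,10)$ is sent to
$$f=(\infty,2,4,10,6,8,10,8,\infty,10).$$
Both have weight $x^2y^2z^2\bar y$.

**Proof of (4).** By Theorem 1 we may count in $\mathcal S_n$. Start from $f'\in\mathcal S_{n-1}$ and choose the set $U'\subseteq f'^{-1}(\infty)$ to be sent to $2n$. Each element of $U'$ loses its weight $x_k$ or $\bar x_k$, and no other weight changes.

The nonempty sets $U'$ therefore contribute $G_{n-1}^+-G_{n-1}$. For these, the choices of $f(2n-1)$ and $f(2n)$ give the factors $x_n+\bar z_n$ and $\bar x_n+y_n$.

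If $U'=\varnothing$, the pair $(f(2n-1),f(2n))$ is $(\infty,2n)$, $(2n,2n)$ or $(2n,\infty)$. These have total weight $\beta_n$. ∎

## 3. Proof of Theorem 2

Theorem 1 already gives a short bijective proof of each symmetry. Exchanging $f(2k-1)$ and $f(2k)$ for all $k$ realizes $\tau$ on $\mathcal S_n$. Transposing a tableau realizes $\rho\tau$ on $\mathcal T_n$, as noted in [JV]. These two elements generate $\mathfrak G$.

To obtain a group action, we encode $\mathcal S_n$ by labelled Motzkin paths, in the manner of Françon–Viennot [FV] and Flajolet [F].

### 3.1 Histories

Put $P_1=\{x,\bar z\}$, $P_2=\{y,\bar x\}$, $P_3=\{z,\bar y\}$ and $V=P_1\cup P_2\cup P_3$. A *history* is a Motzkin path of length $n$ in which each step starting at height $h$ has a label of the following form.

- **Up step:** an element $\mu_3\in P_3\sqcup[h]$.
- **Down step:** a triple $(j,\mu_1,\mu_2)$ with $j\in[h]$ and $\mu_i\in P_i\sqcup[h-1]$.
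- **Level step:** one of the monomials $x\bar y$, $y\bar z$, $z\bar x$, or a pair $(j,\mu)$ with $j\in[h]$ and $\mu\in V\sqcup\{1-h,\dots,h-1\}$.

The weight of a history is the product of all variables occurring in its labels.

**Lemma 5.** *There is an explicit weight-preserving bijection from $\mathcal S_n$ onto the set of histories.*

*Proof.* Call the sets $f^{-1}(2),\dots,f^{-1}(2n)$ *blocks*. At time $k$ we read $o=2k-1$ and $e=2k$. A block is *old* if it meets $[2k-2]$ and its value is at least $2k$. It is *new* if its minimum is $o$ or $e$. Number the old blocks $1,\dots,h$ by increasing minima. Exactly one old or new block has value $2k$, and we say that it *closes*.

The *record* at time $k$ says, for each of $o$ and $e$, whether it is sent to $\infty$, lies in a specified old block, or lies in a new block. It also says whether $o$ and $e$ share a new block, and which block closes. The number of old blocks changes by the number of new blocks minus one. It is zero at times $1$ and $n+1$, so it traces a Motzkin path.

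Conversely, take a sequence of such records that starts and ends with no old block. It builds disjoint nonempty blocks. Each closes exactly once and receives no element afterwards. Give the value $2k$ to the block that closes at time $k$. This produces the unique $f\in\mathcal S_n$ with those records.

It remains to translate records into labels. Suppose that old block $j$ closes. If $o$ is not in a new block, define $\kappa(o)$ to be

- $x$, if $f(o)=\infty$;
- $\bar z$, if $o$ lies in block $j$;
- otherwise, the rank in $[h-1]$ of its block among the old blocks other than $j$.

Define $\kappa(e)$ in the same way, with $\bar x,y$ in place of $x,\bar z$. Now use the following table.

| new blocks | closing block | step | label |
|---|---|---|---|
| none | old $j$ | down | $(j,\kappa(o),\kappa(e))$ |
| two | that of $o$ | up | $z$ |
| two | that of $e$ | up | $\bar y$ |
| two | old $j$ | up | $j$ |
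| one, with $o$ and $e$ | new | level | $y\bar z$ |
| one, with $o$ and $e$ | old $j$ | level | $(j,0)$ |
| one, with $o$ but not $e$ | new | level | $z\bar x$ if $f(e)=\infty$; $(j,z)$ if $e$ is in old block $j$ |
| one, with $o$ but not $e$ | old $j$ | level | $(j,\kappa(e))$ |
| one, with $e$ but not $o$ | new | level | $x\bar y$ if $f(o)=\infty$; $(j,\bar y)$ if $o$ is in old block $j$ |
| one, with $e$ but not $o$ | old $j$ | level | $(j,\kappa(o))$, with $\kappa(o)$ negated if it is an integer |

Every allowed label occurs exactly once. The variables in the label are exactly those that Theorem 1 attaches to row $2k-1$, column $2k$ and their corner. ∎

### 3.2 The action

Both $\rho$ and $\tau$ permute the three monomials $x\bar y,y\bar z,z\bar x$. So $\mathfrak G$ acts on the labels of a level step, by substituting variables and fixing integers.

The group also permutes the sets $P_1,P_2,P_3$: $\rho$ permutes them cyclically, and $\tau$ exchanges $P_1$ and $P_2$. Write $gP_i=P_{g(i)}$.

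Match each up step from height $h$ with the first later down step to height $h$. Together the two steps carry an arbitrary quadruple
$$(j;\mu_1,\mu_2,\mu_3),\qquad j\in[h+1],\quad \mu_i\in P_i\sqcup[h].$$
Let $g$ keep $j$ and put $g(\mu_i)$ in position $g(i)$, where $g$ again fixes integers. This is an action on the set of such quadruples.

Acting simultaneously on all level steps and all matched pairs gives an action on histories. It fixes the path and applies $g$ to the weight. Transporting it to $\mathcal T_n$ by Lemma 5 and Theorem 1 proves Theorem 2. ∎

## 4. Proof of Theorem 3

We obtain a triangular linear system for the integrals and solve it by nonintersecting paths. Gessel and Viennot [GV] treated Faulhaber and Bernoulli numbers in this way, using arrays of the same kind as (5). Guo, Rubey and Zeng [GRZ] used parity-dependent path weights for $q$-Faulhaber coefficients. Here the linear system comes from the Askey–Wilson weight.

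For a Laurent polynomial $Q$, put
$$\partial Q=\frac{Q(t)-Q(1/t)}{t^{-1}-t}.$$
The next lemma is a form of the classical Pearson equation for $\Delta$.

**Lemma 6.** *Let $g$ be a Laurent polynomial with $g(t)=g(1/(qt))$, and let $Q=t^{-2}g(t)\prod_{j=1}^4(1-a_jt)$. Then $\mathcal L(\partial Q)=0$.*

*Proof.* The function $\Delta(t)/(t^{-1}-t)$ is holomorphic near the unit circle and changes sign under $t\mapsto1/t$. Hence
$$\oint(\partial Q)\,\Delta\,\frac{dt}t=2\oint g\,J\,\frac{dt}t,\qquad 
J(t)=\frac{t^{-1}(qt^2,t^{-2};q)_\infty}{\prod_{j=1}^4(qa_jt,a_j/t;q)_\infty}.$$
The function $J$ has no pole in $1\le|t|\le1/q$, and
$$J\Bigl(\frac1{qt}\Bigr)=qt^2\,\frac{1-1/(qt^2)}{1-qt^2}\,J(t)=-J(t).$$
Move the contour to $|t|=q^{-1/2}$. On this circle $t\mapsto1/(qt)$ is complex conjugation, and it changes the sign of $gJ$. So the mean of $gJ$ over the circle is zero. ∎

### Step 1: a network

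The vertices are the integer points $(p,\ell)$ with $p>\ell\ge0$. We call $\ell$ the level. For $\ell\ge1$, two edges leave $(p,\ell)$, with these weights:

| | vertical edge, to $(p,\ell-1)$ | diagonal edge, to $(p-1,\ell-1)$ |
|---|---|---|
| $p$ odd | $a_\ell/\eta_{p-\ell}$ | $1-a_\ell/\eta_{p-\ell}$ |
| $p$ even | $1$ | $\eta_{p-\ell}-a_\ell$ |

Attach to each vertex the Laurent polynomial
$$b(p,\ell)=t^{-\lfloor p/2\rfloor}\prod_{m=1}^{p-\ell-1}(1-\eta_mt).$$
Then $b(p,\ell-1)=(1-\eta_{p-\ell}t)\,b(p,\ell)$. Also, $b(p-1,\ell-1)$ equals $b(p,\ell)$ for odd $p$, and $t\,b(p,\ell)$ for even $p$. The identities
$$1-at=\frac a\eta(1-\eta t)+\Bigl(1-\frac a\eta\Bigr)=(1-\eta t)+(\eta-a)t$$
therefore give
$$(1-a_\ell t)\,b(p,\ell)=(\text{vertical weight})\,b(p,\ell-1)+(\text{diagonal weight})\,b(p-1,\ell-1). \tag{7}$$

### Step 2: a triangular system

For $i\ge1$, let $S_i=(2i+3,i+3)$ and
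$$Q_i=b(S_i)\prod_{\ell=1}^{i+3}(1-a_\ell t)=t^{-2}\prod_{j=1}^4(1-a_jt)\prod_{m=1}^{i-1}\frac{(1-\eta_mt)(1-qt/\eta_m)}{t}.$$
Each factor of the last product is invariant under $t\mapsto1/(qt)$. By Lemma 6, $\mathcal L(\partial Q_i)=0$.

Iterating (7) writes $Q_i$ as a linear combination of the $b(p,0)$. The coefficient of $b(p,0)$ is the total weight of the paths from $S_i$ to $(p,0)$.

Put $\Pi_j=\prod_{k=1}^j(\zeta_k+\zeta_k^{-1}-t-t^{-1})$. Since $(1-\zeta t)(1-t/\zeta)=-t(\zeta+\zeta^{-1}-t-t^{-1})$, we have
$$b(2j+1,0)=(-1)^j\Pi_j,\qquad b(2j+2,0)=(-1)^j\Pi_j\cdot(t^{-1}-\eta_{2j+1}).$$
The operator $\partial$ sends the first to $0$ and the second to $(-1)^j\Pi_j$.

Let $H_{ij}$ be the total weight of the paths from $S_i$ to $(2j+2,0)$. It vanishes for $j>i$, and
$$\partial Q_i=\sum_{j=0}^i(-1)^jH_{ij}\,\Pi_j. \tag{8}$$
The extreme terms of $Q_i$ are $t^{-i-1}$ and $a_1a_2a_3a_4q^{i-1}t^{i+1}$. The lowest term of $(-1)^j\Pi_j$ is $t^{-j}$. Comparing coefficients of $t^{-i}$ in (8) gives
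$$H_{ii}=1-a_1a_2a_3a_4q^{i-1}.$$

Apply $\mathcal L$ to (8) for $i=1,\dots,n$. Since $\mathcal L(\Pi_0)=1$, we get the triangular system
$$\sum_{j=1}^iH_{ij}\,(-1)^j\mathcal L(\Pi_j)=-H_{i0}.$$
Cramer's rule yields
$$(a_1a_2a_3a_4;q)_n\,\mathcal L(\Pi_n)=\det(H_{i,j-1})_{1\le i,j\le n}. \tag{9}$$

### Step 3: paths to tableaux

By the Lindström–Gessel–Viennot lemma [GV], the determinant in (9) is the signed weighted sum over families of vertex-disjoint paths from $S_1,\dots,S_n$ to $(2,0),(4,0),\dots,(2n,0)$. The sign is that of the permutation matching sources to sinks.

Path $i$ starts at level $i+3$ with abscissa $2i+3$. At that level, path $i+1$ has abscissa at least $2i+4$. The difference of their abscissas changes by at most one at each step. So in a disjoint family, path $i+1$ stays strictly to the right of path $i$. Thus path $i$ ends at $(2i,0)$, and every sign is positive.

Path $i$ therefore has exactly three diagonal steps. Let them leave the levels $u_i<v_i<w_i\le i+3$. Its abscissa at level $\ell$ is $2i+3-N_i(\ell)$, where $N_i(\ell)$ counts those of $u_i,v_i,w_i$ that exceed $\ell$. The family is disjoint exactly when
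$$N_{i+1}(\ell)\le N_i(\ell)+1\qquad(1\le i<n,\ 0\le\ell\le i+3).$$
This is equivalent to $u_{i+1}\le v_i$ and $v_{i+1}\le w_i$. So the disjoint families are indexed by $\mathcal Z_n$.

The diagonal steps of path $i$ leave $(2i+1,u_i)$, $(2i+2,v_i)$ and $(2i+3,w_i)$. They give the first three factors of $\psi_i$. The vertical steps at the odd abscissas $2i+1$ and $2i+3$ give the two products in $\psi_i$. All other steps have weight $1$. Hence (9) is (6). ∎

## 5. Proof of Theorem 4

Let $M_n$ denote the common value of the two sides of (6). We first derive a recurrence for it. The Askey–Wilson integral [AW] is
$$\frac1{2\pi i}\oint\Delta\,\frac{dt}t=\frac{2\,(a_1a_2a_3a_4;q)_\infty}{(q;q)_\infty\prod_{1\le j<k\le4}(a_ja_k;q)_\infty}.$$
Multiplying $\Delta$ by $(1-a_1t)(1-a_1/t)$ replaces $a_1$ by $qa_1$. Therefore
$$\mathcal L\bigl((1-a_1t)(1-a_1/t)\,\Pi_n\bigr)=\frac{\prod_{j=2}^4(1-a_1a_j)}{1-a_1a_2a_3a_4}\;\mathcal L(\Pi_n)\big|_{a_1\to qa_1}.$$
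On the other hand,
$$(1-a_1t)(1-a_1/t)\,\Pi_n=(1-a_1\zeta_{n+1})(1-a_1/\zeta_{n+1})\,\Pi_n+a_1\Pi_{n+1}.$$
Combining the two gives
$$a_1M_{n+1}=\prod_{j=2}^4(1-a_1a_j)\;M_n\big|_{a_1\to qa_1}-(1-a_1a_2a_3a_4q^n)(1-a_1\zeta_{n+1})(1-a_1/\zeta_{n+1})\,M_n.$$
By Theorem 3 both sides are Laurent polynomials in the parameters, so this holds identically.

Put $a_j=q^{\alpha_j}$ and $\zeta_k=q^{\delta_k}$, and let $q\to1$. Tableau by tableau, $(1-q)^{-3n}M_n$ tends to $W_n(\alpha;\delta)$. Thus $W_0=1$ and
$$W_{n+1}=\prod_{j=2}^4(\alpha_1+\alpha_j)\;W_n\big|_{\alpha_1\to\alpha_1+1}-(s+n)(\alpha_1^2-\delta_{n+1}^2)\,W_n. \tag{10}$$

**(a)** The entry $4$ occurs at most once in each column, so $W_n$ has degree at most $n$ in $\alpha_4$. Let $D_n$ be the coefficient of $\alpha_4^n$. By (10), $D_0=1$ and
$$D_{n+1}=(\alpha_1+\alpha_2)(\alpha_1+\alpha_3)\,D_n\big|_{\alpha_1\to\alpha_1+1}-(\alpha_1^2-\delta_{n+1}^2)\,D_n. \tag{11}$$
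Under the hypotheses, $\alpha_1^2-\delta_k^2=A_kB_k-\beta_k$.

The operation $+$ adds $1$ to $A_k$ and $B_k$ and fixes $C_k$. So it adds $1$ to $\alpha_1$ and fixes $\alpha_2$ and $\alpha_3$. It adds $C_k=\alpha_2+\alpha_3$ to both $\beta_k$ and $\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3$, so $\delta_k$ can be kept fixed. Hence (11) is the recurrence (4), and $D_n=G_n$ by induction.

When the variables do not depend on $k$, the equations for $\alpha_1,\alpha_2,\alpha_3$ and $\delta_k$ can always be solved over $\mathbb C$. In that case $G_n=\Gamma_{n+1}$.

**(b)** Set every $\delta_k=0$. An entry $j\le4$ then has weight $\alpha_j$, and larger entries have weight $1$. Comparing (10) with (3) gives $W_n(\alpha;0)=s(s+1)\cdots(s+n-1)\,\omega_n$, which is the stated formula.

Now group the tableaux according to the positions and values of their entries greater than $4$. Within one group, the remaining cells form a fixed skew shape. All the bounds $i+3$ are at least $4$, so every semistandard filling of that shape by $1,2,3,4$ is allowed. Each group therefore contributes a skew Schur polynomial in $\alpha_1,\dots,\alpha_4$. Such a polynomial is Schur positive by the Littlewood–Richardson rule.

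**(c)** Take $\delta=0$. Then (11) is the Dumont–Foata recurrence, so $D_n=F_{n+1}(\alpha_1,\alpha_2,\alpha_3)$. By the symmetry in (b), the coefficient of $\alpha_1^n$ in $W_n(\alpha;0)$ is $F_{n+1}(\alpha_2,\alpha_3,\alpha_4)$. This coefficient counts the tableaux with $u_i=1$ for every $i$. Deleting these entries and subtracting $1$ from the others gives the stated sequences.

**(d)** Set every $\zeta_k=1$ in (6). Then $\eta_m=1$ for all $m$, and $a_\ell=q$ for $\ell\ge5$. So
$$\frac{\psi_i(u,v,w)}{(1-q)^3}=\frac{1-a_u}{1-q}\cdot\frac{1-a_v}{1-q}\cdot\frac{1-a_w}{1-q}\prod_{u<\ell<v}a_\ell\prod_{w<\ell\le i+3}a_\ell,$$
which is a monomial of the stated kind. ∎

**Remarks.** The sequences in (c) are a form of the alternating pistols of Dumont and Viennot [DV]. In (b) and (c) the symmetry is built into the model: the Bender–Knuth involutions on the weighted letters preserve the bounds and exchange adjacent variables. Part (a) is proved by recurrence, and we do not give a bijection between $\mathcal T_n$ and the sequences in (c).

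## References

- [AW] R. Askey, J. Wilson, *Some basic hypergeometric orthogonal polynomials that generalize Jacobi polynomials*, Mem. Amer. Math. Soc. 54 (1985), no. 319.
- [C] Y. Cho, *Positivity and multivariate extensions of two-parameter Askey–Wilson moments*, arXiv:2611.30684.
- [CJKK] S. Corteel, B. Jonnadula, J. P. Keating, J. S. Kim, *Lecture hall graphs and the Askey scheme*, arXiv:2311.12761.
- [CJW] S. Corteel, M. Josuat-Vergès, L. K. Williams, *The Matrix Ansatz, orthogonal polynomials, and permutations*, arXiv:1005.2696.
- [CSSW] S. Corteel, R. Stanley, D. Stanton, L. Williams, *Formulae for Askey–Wilson moments and enumeration of staircase tableaux*, arXiv:1007.5174.
- [CW] S. Corteel, L. Williams, *Tableaux combinatorics for the asymmetric exclusion process and Askey–Wilson polynomials*, arXiv:0910.1858.
- [D] D. Dumont, *Conjectures sur des symétries ternaires liées aux nombres de Genocchi*, Discrete Math. 139 (1995).
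- [DF] D. Dumont, D. Foata, *Une propriété de symétrie des nombres de Genocchi*, Bull. Soc. Math. France 104 (1976), 433–451.
- [DS] B. Deb, A. D. Sokal, *Classical continued fractions for some multivariate polynomials generalizing the Genocchi and median Genocchi numbers*, Adv. in Appl. Math. 161 (2024), 102756.
- [DV] D. Dumont, G. Viennot, *A combinatorial interpretation of the Seidel generation of Genocchi numbers*, Ann. Discrete Math. 6 (1980).
- [F] P. Flajolet, *Combinatorial aspects of continued fractions*, Discrete Math. 32 (1980).
- [FV] J. Françon, G. Viennot, *Permutations selon leurs pics, creux, doubles montées et double descentes, nombres d'Euler et nombres de Genocchi*, Discrete Math. 28 (1979).
- [GRZ] V. J. W. Guo, M. Rubey, J. Zeng, *Combinatorial interpretations of the q-Faulhaber and q-Salié coefficients*, J. Combin. Theory Ser. A 113 (2006).
- [GV] I. M. Gessel, X. G. Viennot, *Determinants, paths, and plane partitions*, preprint, 1989.
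- [GZ] I. M. Gessel, J. Zeng, *Moments of orthogonal polynomials and exponential generating functions*, arXiv:2107.00255.
- [H] G.-N. Han, *Symétries trivariées sur les nombres de Genocchi*, European J. Combin. 17 (1996).
- [JV] M. Josuat-Vergès, *Generalized Dumont–Foata polynomials and alternative tableaux*, Sém. Lothar. Combin. 64 (2010), B64b; arXiv:1005.4007.
- [L] A. Lazar, *Ferrers graphs, D-permutations, and surjective staircases*, Ramanujan J. (2023).
- [R] A. Randrianarivony, *Polynômes de Dumont–Foata généralisés*, Sém. Lothar. Combin. 32 (1994), B32d.
- [Z] J. Zeng, *Sur quelques propriétés de symétrie des nombres de Genocchi*, Discrete Math. 153 (1996).
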